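\documentclass[preprint,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Post--Sphaleron Baryogenesis and Upper Limits on the Neutron--Antineutron Oscillation Time and the Lifetime of Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the $SU(2)_L\times SU(2)_R\times SU(4)_c$ model of post--sphaleron baryogenesis (PSB), Babu, Dev, Fortes and Mohapatra obtained the limit $\tau_{n-\bar n}\le 5\times10^{10}$~s from a numerical scan with one flavor texture. We show that the leading $\Delta B=2$ effects in this model come from tree-level operators containing strange quarks, which that analysis left out. We bound their strength from below analytically, using the same cosmological conditions, and evaluate them with lattice QCD and flavor $SU(3)$. The limit on the oscillation time becomes $\tau_{n-\bar n}\lesssim 3\times10^{9}$~s. The same operators mix nucleons with antihyperons without any weak suppression. The lifetime of $^{16}$O is then at most $3\times10^{22}$~yr for the original texture. It is at most $2\times10^{26}$~yr for every texture allowed by meson mixing and the type--II seesaw, with either neutrino mass ordering, provided that $\tau$ remains the lepton partner of $b$. The total event rate at Super-Kamiokande requires more than $10^{29}$~yr, so this realization of PSB is excluded.
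\end{abstract}

\maketitle

\section{Introduction}

A mechanism for the origin of matter is most useful when it makes a prediction that experiment can refute. In post--sphaleron baryogenesis (PSB)~\cite{bmn}, the asymmetry is produced by the late decay of a real scalar $S$ to six quarks or six antiquarks. In the quark--lepton unified version~\cite{ps,bdm}, $S$ is the Higgs boson of $B-L$ breaking, and the interaction that makes it decay also drives neutron--antineutron ($n-\bar n$) oscillation. Babu, Dev, Fortes and Mohapatra~\cite{bdfm} combined the conditions for baryogenesis with flavor changing neutral current (FCNC) constraints and neutrino data, and found $\tau_{n-\bar n}\le5\times10^{10}$~s. The experimental limit is $\tau_{n-\bar n}>4.7\times10^8$~s~\cite{sknn}.

To our knowledge this upper limit has not been improved, and it is still quoted as the prediction of the model~\cite{snow}. Later studies of diquark baryogenesis have addressed electric dipole moments~\cite{edm} and the interplay with other low energy probes~\cite{fhh}, and an upper limit on $\tau_{n-\bar n}$ has been obtained in a different model~\cite{mo}. Lattice QCD has increased the tree-level $n-\bar n$ matrix element by a factor of four to five~\cite{lattice}. It has not increased that of the loop-induced operator which sets the limit of Ref.~\cite{bdfm}.

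Our starting point is that FCNC constraints suppress the coupling of the color-sextet scalar to $dd$, but leave its coupling to $ds$ large. Operators of the form $uuddds$ and $uuddss$ therefore appear at tree level. That such operators destabilize nuclei is well known~\cite{gs,aitken}. Their chiral realization, and the weak baryon mixing that connects different strangeness sectors, have been developed in Refs.~\cite{bfp,bps,bfpp}, and the use of inclusive limits was advocated in Ref.~\cite{ht}. We borrow these ideas. The new results are the following.
\begin{itemize}
\item The conditions for PSB give a lower bound in closed form on the coefficient of the six-quark operator. It holds for any flavor texture and any $B-L$ breaking scale.

\item For the texture of Ref.~\cite{bdfm}, weak $n-\Lambda$ and $n-\Sigma^0$ mixing gives an $n-\bar n$ amplitude about 14 times the one-loop amplitude used there. The upper limit becomes $\tau_{n-\bar n}\lesssim3\times10^9$~s.

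\item The $ds$ coupling is large in every texture that the model admits, for both neutrino mass orderings. This gives an upper limit on the lifetime of $^{16}$O that no cancellation among the couplings can remove, and that is in conflict with experiment.
\end{itemize}
The bounds on the couplings are derived as tree-level inequalities. Converting them to times requires hadronic and nuclear input, whose accuracy we discuss where it enters.

Section~\ref{model} defines the model. Section~\ref{fcnc} treats the flavor constraints and Section~\ref{psb} the cosmological ones. The limits on $\tau_{n-\bar n}$ and on the nuclear lifetime are derived in Sections~\ref{nn} and~\ref{nuc}, and Section~\ref{con} concludes. The decay widths of $S$ are calculated in Appendix~\ref{appA} and the $SU(3)$ factors in Appendix~\ref{appB}.

\section{Review of the model}\label{model}

The $(1,3,\overline{10})$ Higgs multiplet contains color sextets $\Delta_{dd}$, $\Delta_{ud}$, $\Delta_{uu}$, and a neutral field $\Delta_{\nu\nu}=v+S/\sqrt2$ whose vacuum expectation value $v$ breaks $B-L$. For two right-handed quark fields, let $(qq')$ be the bilinear $q_R^{\sf T}Cq'_R$ symmetrized in color. For symmetric color matrices define
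\begin{equation}
\{X,Y,Z\}=\epsilon_{ikm}\epsilon_{jln}X^{ij}Y^{kl}Z^{mn}.
\end{equation}
The interactions that we need are
\begin{equation}
{\cal L}=\tfrac12\Delta_{dd}\cdot D_f+\tfrac1{\sqrt2}\Delta_{ud}\cdot D_g
+\tfrac{\lambda}{2}\Delta_{\nu\nu}\{\Delta_{dd},\Delta_{ud},\Delta_{ud}\}+{\rm h.c.},
\label{lag}
\end{equation}
where $D_f=f_{ab}(d_ad_b)$ and $D_g=g_{ab}(u_ad_b)$ in the quark mass basis, and $f$ is symmetric. We write $\|f\|^2={\rm Tr}\,f^\dagger f$, and a hat denotes division by $\|f\|$.

We retain the following assumptions of Refs.~\cite{bdm,bdfm}.
\begin{itemize}
\item[(a)] $\Delta_{uu}$ is too heavy to contribute, the other sextets have masses $M_{ud},M_{dd}\ge M_S$, and $S$ couples to them through $\lambda$.

\item[(b)] $g=Vf$, where the unitary matrix $V$ has the moduli of the CKM matrix. Thus $\|g\|=\|f\|$. We use $|V_{ud}|\ge0.97$, $0.224\le|V_{us}|\le0.226$ and $|V_{ub}|\le0.004$.

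\item[(c)] Neutrino masses arise from the type--II seesaw, so that $f\propto U\,{\rm diag}(m_1,m_2,m_3)\,U^{\sf T}$ with $U$ unitary. The down-quark and charged-lepton bases differ by a rotation of the first two generations, which we allow to be arbitrary. Then $p\equiv|U_{33}|^2$ is the measured quantity $|U_{\tau3}|^2$.

\item[(d)] $\|f\|\le3.2$, which covers the range of couplings found in Ref.~\cite{bdfm}.
\end{itemize}
The texture adopted in Ref.~\cite{bdfm} is\footnote{The Lagrangian of Ref.~\cite{bdfm} is written with the symmetric part of $g$. This leaves $g_{11}$ unchanged and cannot increase $\|g\|$, so it does not affect our limits for the texture~(\ref{tex}).}
\begin{equation}
f\propto\begin{pmatrix}0&0.95&1\\0.95&0&0.01\\1&0.01&0.06\end{pmatrix}.
\label{tex}
\end{equation}
The matrix shown has norm $1.952$, and with it $|g_{11}|\ge0.95\times0.224-0.004$. Hence, for any overall scale,
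\begin{equation}
|\hat f_{12}\hat g_{11}^2|\ge5.5\times10^{-3}.
\label{texnum}
\end{equation}

Integrating out the sextets gives $\Delta_{dd}^*=D_f/2M_{dd}^2$ and $\Delta^*_{ud}=D_g/\sqrt2M_{ud}^2$, and therefore
\begin{equation}
{\cal L}_{6q}=\frac{\kappa}{8}\Big(1+\frac{S}{\sqrt2\,v}\Big)\{D_f,D_g,D_g\}+{\rm h.c.},
\qquad \kappa=\frac{\lambda^* v}{M_{dd}^2M_{ud}^4}.
\label{six}
\end{equation}
The overall strength of baryon number violation is measured by
\begin{equation}
G\equiv|\kappa|\,\|f\|^3 .
\end{equation}

\section{Restrictions of FCNC and neutrino data on the couplings}\label{fcnc}

Tree-level exchange of $\Delta_{dd}$ contributes to neutral meson mixing. As in Ref.~\cite{bdfm}, we require each contribution to satisfy the experimental constraint on its own:
\begin{equation}
\big(|f_{11}f_{22}|,\ |f_{11}f_{33}|,\ |f_{22}f_{33}|\big)\le
\big(6.56\times10^{-6},\ 2.75\times10^{-5},\ 1.6\times10^{-4}\big)\Big(\frac{M_{dd}}{\rm TeV}\Big)^2 .
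\label{mix}
\end{equation}
The first two entries are those of Ref.~\cite{bdfm}. We have updated the third as follows. The sextet generates the $B_s$ mixing operator with coefficient $|f_{22}f_{33}|/8M_{dd}^2$, and running to the top mass multiplies this by a factor of at least $0.87$ for the masses allowed below. The Standard Model coefficient is $G_F^2m_W^2|V_{tb}V_{ts}|^2S_0/4\pi^2=8.7\times10^{-5}$~TeV$^{-2}$. The ratio of the two has been fitted to be $0.048\pm0.048$~\cite{charles}, and we allow it to reach $0.2$.

We will show in Section~\ref{psb}, without using the present section, that baryogenesis requires
\begin{equation}
\|f\|^2/M_{dd}^2\ge9.3\times10^{-3}\ {\rm TeV}^{-2}.
\label{fM}
\end{equation}
Equation~(\ref{mix}) then becomes a restriction on the texture alone:
\begin{equation}
|\hat f_{11}\hat f_{22}|\le10^{-3},\qquad|\hat f_{11}\hat f_{33}|\le3\times10^{-3},\qquad|\hat f_{22}\hat f_{33}|\le0.02 .
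\label{hat}
\end{equation}

For the neutrinos we take $0.38\le p\le0.60$ and $\Delta m^2_{21}\le8.05\times10^{-5}$~eV$^2$. We take $\Delta m^2_{31}\ge2.44\times10^{-3}$~eV$^2$ for normal ordering and $|\Delta m^2_{32}|\ge2.42\times10^{-3}$~eV$^2$ for inverted ordering. These cover the $3\sigma$ ranges of Ref.~\cite{nufit}. We also use $\sum m_k<0.12$~eV~\cite{planck}. All phases are free.

We now show that every texture compatible with these constraints has
\begin{equation}
|\hat f_{12}|\ge1/6 .
\label{f12}
\end{equation}
Let $u_k=U_{3k}^2$, so that $|u_3|=p$ and $|u_1|+|u_2|=1-p$. Let ${\cal C}=|\hat f_{11}\hat f_{22}-\hat f_{12}^2|$. Since ${\cal C}$ is the modulus of the $33$ element of the adjugate of $\hat f$,
\begin{equation}
|\hat f_{33}|=\frac{|m_1u_1+m_2u_2+m_3u_3|}{(\sum m_k^2)^{1/2}},\qquad
{\cal C}=\frac{|m_2m_3u_1+m_1m_3u_2+m_1m_2u_3|}{\sum m_k^2}.
\label{cof}
\end{equation}
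Suppose that $|\hat f_{12}|<1/6$. Then Eq.~(\ref{hat}) gives ${\cal C}<0.029$.

\medskip\noindent{\bf Inverted ordering.} The data imply $m_3<m_1/3$ and $m_1^2\le m_2^2\le1.04\,m_1^2$. Therefore
\begin{equation}
{\cal C}\ge\frac{m_2[m_1p-m_3(1-p)]}{\sum m_k^2}\ge\frac{0.38-0.62/3}{2.16}>0.08 ,
\end{equation}
which is a contradiction.

\medskip\noindent{\bf Normal ordering.} Put $r_k=m_k/m_3$ and $\rho^2=1+r_1^2+r_2^2$. The data imply $r_1\le0.53$ and $0\le r_2^2-r_1^2\le0.033$, so that $r_2\le0.561$ and $\rho\le1.27$. In units where $m_3=1$, the two sums in Eq.~(\ref{cof}) differ by $(1-r_1r_2)u_3-(r_2-r_1)(u_1-u_2)$. Hence
\begin{align}
\rho|\hat f_{33}|+\rho^2{\cal C}&\ge p(1-r_1r_2)-(1-p)(r_2-r_1)\nonumber\\
&\ge0.38\,[1-r_1r_2-1.64(r_2-r_1)] .
\end{align}
The combination $r_1r_2+1.64(r_2-r_1)$ increases with $r_2$, and it is convex in $r_1$ along $r_2=(r_1^2+0.033)^{1/2}$. Its values at the endpoints $r_1=0$ and $r_1=0.53$ are both below $0.35$. Thus
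\begin{equation}
|\hat f_{33}|\ge\frac{0.38\times0.65}{1.27}-1.27\times0.029>0.15 ,
\end{equation}
and Eq.~(\ref{hat}) gives $|\hat f_{22}|<0.134$ and $|\hat f_{11}|<0.02$.

The upper $2\times2$ block of $\hat f$ cannot be this small. Its squared norm is
\begin{equation}
F^2\equiv|\hat f_{11}|^2+2|\hat f_{12}|^2+|\hat f_{22}|^2=1-2(\hat f\hat f^\dagger)_{33}+|\hat f_{33}|^2 .
\end{equation}
Here $\rho^2(\hat f\hat f^\dagger)_{33}\le p+(1-p)r_2^2$ and $\rho|\hat f_{33}|\ge p-(1-p)r_2>0$. It follows that
\begin{equation}
\rho^2F^2\ge r_1^2+(1-p-pr_2)^2\ge r_1^2+(0.4-0.6r_2)^2 .
\end{equation}
Using $r_1^2\ge r_2^2-0.033$, we find
\begin{equation}
\rho^2(F^2-0.08)\ge1.2(r_2-0.2)^2+0.0016>0 .
\end{equation}
Therefore $2|\hat f_{12}|^2>0.08-0.134^2-0.02^2$, or $|\hat f_{12}|>0.17$. This is again a contradiction, and Eq.~(\ref{f12}) is established.

\section{Constraints of post-sphaleron baryogenesis}\label{psb}

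We impose the four conditions of Ref.~\cite{bdfm}. Let $\Gamma_6=\Gamma(S\to6q)+\Gamma(S\to6\bar q)$.

\medskip\noindent{\bf \underline{Condition I}:} The decay temperature $T_d$ lies between $0.2$ and $100$~GeV. It is defined by $\Gamma_6=H\equiv1.66\,g_*^{1/2}T_d^2/M_{\rm Pl}$, with $M_{\rm Pl}=1.2\times10^{19}$~GeV.

\medskip\noindent{\bf \underline{Condition II}:} $\Gamma_6$ exceeds the width to other final states.

\medskip\noindent{\bf \underline{Condition III}:} The vacuum preserves color, which limits $|\lambda|v$ to at most three times the sextet masses. We use $|\lambda|v\le3M_{ud}$.

\medskip\noindent{\bf \underline{Condition IV}:} The dilution factor $T_d/M_S$ is at least $10^{-2}$.

\medskip
The last condition comes from the estimate $\epsilon\sim10^{-8}$ for the $C\!P$ asymmetry in Ref.~\cite{bdfm}. We have not re-examined that estimate, and it enters our argument nowhere else. A smaller asymmetry would strengthen all of our limits.

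Two decay widths suffice to bound $G$. The first is $\Gamma_6$. In Appendix~\ref{appA} we include the full sextet propagators and the interference between identical quarks, and obtain for any texture
\begin{equation}
\Gamma_6\le c_6\,\frac{G^2M_S^{13}}{v^2},\qquad c_6=\frac{1}{50400\cdot2^{25}\pi^9}=1.98\times10^{-17}.
\label{G6}
\end{equation}
The second is the width of $S$ to four light fermions through two virtual $Z'$ bosons. This mode is fixed by gauge invariance, because $S$ is the field that gives the $Z'$ its mass. For any $SU(2)_R$ gauge coupling,
\begin{equation}
\Gamma_4\ge c_4\,\frac{M_S^7}{v^6},\qquad c_4=\frac{(33/20)^2}{2949120\,\pi^5}=3.0\times10^{-9}.
\label{G4}
\end{equation}
As in the treatment of the competing modes in Ref.~\cite{bdm}, we neglect interference with other heavy exchanges. Only the sixth root of $c_4$ will matter.

Conditions I and II give $v^6\ge c_4M_S^7/H$ and $G^2\ge Hv^2/(c_6M_S^{13})$. Eliminating $v$,
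\begin{align}
G&\ge c_4^{1/6}c_6^{-1/2}H^{1/3}M_S^{-16/3}\nonumber\\
&=9.5\times10^{-20}\ {\rm GeV}^{-5}\Big(\frac{g_*}{100}\Big)^{1/6}\Big(\frac{T_d}{100\ {\rm GeV}}\Big)^{2/3}\Big(\frac{10\ {\rm TeV}}{M_S}\Big)^{16/3}.
\label{Ggen}
\end{align}
Now insert $M_S\le100\,T_d$ from Condition IV. The resulting lower bounds on $G$ and $GM_S^3$ scale as $g_*^{1/6}T_d^{-14/3}$ and $g_*^{1/6}T_d^{-5/3}$. We have $g_*\ge90$ for $T_d\ge50$~GeV and $g_*\ge10$ below that. Hence, throughout the allowed region,
\begin{equation}
G\ge9\times10^{-20}\ {\rm GeV}^{-5},\qquad GM_S^3\ge0.09\ {\rm TeV}^{-2}.
\label{Gmin}
\end{equation}
Finally, Condition III and $M_{ud}\ge M_S$ give $GM_S^3\le3\|f\|^3/M_{dd}^2$. Together with $\|f\|\le3.2$ this yields Eq.~(\ref{fM}), and also $M_{dd}<34$~TeV.

\section{Prediction for $\tau_{n-\bar n}$}\label{nn}

The part of Eq.~(\ref{six}) that contains only light quarks is obtained by setting
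\begin{equation}
D_f=f_{11}(dd)+2f_{12}(ds)+f_{22}(ss),\qquad D_g=g_{11}(ud)+g_{12}(us).
\label{light}
\end{equation}
The operator without strange quarks is $\{dd,ud,ud\}=\frac14{\cal O}^2_{RRR}$ in the notation of Ref.~\cite{lattice}. We use three relations from that paper: ${\cal O}^2_{RRR}-{\cal O}^1_{RRR}=3{\cal O}^3_{RRR}$, $Q_1=-4{\cal O}^3_{RRR}$, and the vanishing of $\langle\bar n|{\cal O}^1_{RRR}+4{\cal O}^2_{RRR}|n\rangle$ in the isospin limit. They give
\begin{equation}
\beta\equiv|\langle\bar n|\{dd,ud,ud\}|n\rangle|=\tfrac3{80}|\langle\bar n|Q_1|n\rangle| .
\end{equation}
The lattice value of $|\langle\bar n|Q_1|n\rangle|$ is $46(13)\times10^{-5}$~GeV$^6$ at $2$~GeV and $26(7)\times10^{-5}$~GeV$^6$ at $700$~TeV~\cite{lattice}. We take the latter, which overestimates the suppression from QCD running. With Eq.~(\ref{Gmin}),
\begin{equation}
\delta_0\equiv G\beta/8\gtrsim1.1\times10^{-25}\ {\rm GeV}.
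\label{d0}
\end{equation}

Flavor $SU(3)$ relates the operators with strange quarks to the same constant $\beta$. Write the baryon--antibaryon mixing Lagrangian as $\delta_0\sum a_{BB'}B^{\sf T}CB'$, with one term for each pair and a factor $1/2$ for identical fields. In Appendix~\ref{appB} we find, up to a common phase,
\begin{align}
a_{nn}&=-\hat f_{11}\hat g_{11}^2, &
a_{n\Lambda}&=\sqrt{3/2}\,\hat f_{12}\hat g_{11}^2,\nonumber\\
a_{n\Sigma^0}&=\big(\hat f_{12}\hat g_{11}^2-2\hat f_{11}\hat g_{11}\hat g_{12}\big)/\sqrt2, &
a_{p\Sigma^-}&=\hat f_{12}\hat g_{11}^2-\hat f_{11}\hat g_{11}\hat g_{12},\label{amps}\\
a_{n\Xi^0}-a_{p\Xi^-}&=\hat f_{11}\hat g_{12}^2 .\nonumber
\end{align}

For the texture~(\ref{tex}) $a_{nn}$ vanishes. The neutron, however, has a small hyperon admixture due to the weak interaction. Such pole contributions were considered for general baryon mixing in Ref.~\cite{bfp}. The leading weak chiral Lagrangian contains
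\begin{equation}
{\cal L}_w=\bar n\Big[-\frac{h_D+3h_F}{\sqrt6}\,\Lambda+\frac{h_F-h_D}{\sqrt2}\,\Sigma^0\Big]+{\rm h.c.}
\end{equation}
The tree-level fit to $S$-wave hyperon decays gives $h_D=-0.58$ and $h_F=1.40$~\cite{jenkins}, in units of $G_Fm_\pi^2f_\pi=2.96\times10^{-8}$~GeV with $f_\pi=130$~MeV. Eliminating the hyperon fields on the neutron mass shell gives $\Lambda=\theta_\Lambda n$ and $\Sigma^0=\theta_\Sigma n$, where
\begin{equation}
\theta_\Lambda=-\frac{h_D+3h_F}{\sqrt6\,(m_\Lambda-m_n)},\qquad\theta_\Sigma=\frac{h_F-h_D}{\sqrt2\,(m_\Sigma-m_n)} .
\end{equation}
These pole terms are enhanced by $1/m_s$ over contact terms, so they give the leading order of the chiral expansion. The oscillation rate is $\tau_{n-\bar n}^{-1}=\delta_0|a_{nn}+2\theta_\Lambda a_{n\Lambda}+2\theta_\Sigma a_{n\Sigma^0}|$. Dropping the weak correction to the $\hat f_{11}$ term, we obtain
\begin{equation}
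\tau_{n-\bar n}^{-1}=\delta_0\,|\hat g_{11}|^2\,|\hat f_{11}+\Theta\hat f_{12}|,\qquad
\Theta=\frac{h_D+3h_F}{m_\Lambda-m_n}-\frac{h_F-h_D}{m_\Sigma-m_n}=3.8\times10^{-7}.
\label{rate}
\end{equation}
As a check on the signs, suppose that $h_D$ and $h_F$ were proportional to the $SU(3)$-breaking mass parameters. The weak term would then amount to a $d$--$s$ rotation by some angle $\theta$. Equation~(\ref{rate}) gives $|\Theta|=2\theta$ in this case, as Eq.~(\ref{light}) requires.

For the texture~(\ref{tex}), Eqs.~(\ref{texnum}), (\ref{d0}) and~(\ref{rate}) give $\tau^{-1}_{n-\bar n}\gtrsim2.3\times10^{-34}$~GeV, or
\begin{equation}
\boxed{\ \tau_{n-\bar n}\lesssim3\times10^9\ {\rm s}\ }
\label{tau}
\end{equation}
for any $B-L$ breaking scale. We estimate that the lattice error and the corrections to leading order in $SU(3)$ breaking amount to a factor of about two.

The gain over Ref.~\cite{bdfm} comes mainly from the amplitude. With $f$ equal to the matrix in Eq.~(\ref{tex}), the pole amplitude is $1.9\times10^{-14}|\kappa|$~GeV$^6$. The one-loop formula of Ref.~\cite{bdfm} gives about $1.4\times10^{-15}|\kappa|$~GeV$^6$ for sextets near $10$~TeV, and so changes Eq.~(\ref{tau}) by less than $10\%$.

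Like the limit of Ref.~\cite{bdfm}, Eq.~(\ref{tau}) assumes that $f_{11}$ is not tuned against the induced amplitude. A value $f_{11}\simeq-\Theta f_{12}$ would evade both limits. The limit in the next section has no such exception.

\section{Prediction for the nuclear lifetime}\label{nuc}

Inside a nucleus the weak vertex is not needed. A bound nucleon can turn into a virtual antihyperon, which annihilates with a second nucleon into kaons and pions. We treat this with an optical potential, as is standard for $n-\bar n$ transitions~\cite{fg}. Let the antihyperon have energy $\omega-iW$ relative to the nucleon. Second-order perturbation theory in the mixing $\delta$ gives the nucleon the width
\begin{equation}
\Gamma=\frac{|\delta|^2}{R},\qquad R=\frac{\omega^2+W^2}{2W}.
\end{equation}
For antineutrons in $^{16}$O, the detailed calculation gives $R\simeq0.035$~GeV~\cite{fg}. Antihyperon potentials are less well known, so we allow a wide range. The hyperon--nucleon mass differences are $0.18$--$0.38$~GeV, and we admit any $|\omega|\le0.6$~GeV and $0.02\ {\rm GeV}\le W\le1$~GeV. Then $R<10$~GeV.

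Channels of different strangeness do not interfere, and the $\bar\Lambda$ and $\bar\Sigma^0$ channels do not mix in isoscalar matter. Summing over the eight protons and eight neutrons of $^{16}$O, we find for its lifetime
\begin{equation}
T(^{16}{\rm O})\le\frac{10\ {\rm GeV}}{8\,\delta_0^2{\cal A}^2}\lesssim\frac{2.2\times10^{18}\ {\rm yr}}{{\cal A}^2},
\label{T}
\end{equation}
where
\begin{equation}
{\cal A}^2=|a_{n\Lambda}|^2+|a_{n\Sigma^0}|^2+|a_{p\Sigma^-}|^2+|a_{n\Xi^0}|^2+|a_{p\Xi^-}|^2 .
\end{equation}

For the texture~(\ref{tex}), Eq.~(\ref{amps}) gives ${\cal A}^2\ge3|\hat f_{12}\hat g_{11}^2|^2\ge9\times10^{-5}$. Thus
\begin{equation}
T(^{16}{\rm O})\lesssim3\times10^{22}\ {\rm yr}.
\label{T1}
\end{equation}
A value of $f_{11}$ small enough to affect $\tau_{n-\bar n}$ by cancellation has no effect here.

For a general texture we use Eq.~(\ref{f12}). Since $g=Vf$ and $|\hat f_{13}|,|\hat f_{23}|\le1/\sqrt2$,
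\begin{align}
|\hat g_{11}|&\ge0.224|\hat f_{12}|-|\hat f_{11}|-0.003,\nonumber\\
|\hat g_{12}|&\ge0.97|\hat f_{12}|-0.226|\hat f_{22}|-0.003 .
\end{align}
There are two cases.
\begin{itemize}
\item If $|\hat f_{11}|\le0.01$, then $|\hat g_{11}|\ge0.0243$, and ${\cal A}\ge|a_{n\Lambda}|\ge1.2\times10^{-4}$.
\item If $|\hat f_{11}|>0.01$, then $|\hat f_{22}|\le0.1$ by Eq.~(\ref{hat}), so $|\hat g_{12}|\ge0.136$. Hence ${\cal A}\ge|a_{n\Xi^0}-a_{p\Xi^-}|/\sqrt2\ge1.3\times10^{-4}$.
\end{itemize}
For every allowed texture, therefore,
\begin{equation}
\boxed{\ T(^{16}{\rm O})\lesssim2\times10^{26}\ {\rm yr}.\ }
\label{T2}
\end{equation}

No dedicated search for dinucleon decay to a single kaon has been made~\cite{bfpp}, but none is needed. The $22.5$~kton fiducial volume of Super-Kamiokande holds $7.5\times10^{32}$ oxygen nuclei and records about eight fully contained events per day~\cite{skatm}. Each of the decays above releases nearly $1.9$~GeV in mesons. If we attribute all of the observed events to such decays, and assume that only $40\%$ of the decays are recorded, we obtain
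\begin{equation}
T(^{16}{\rm O})>10^{29}\ {\rm yr}.
\label{exp}
\end{equation}
Equation~(\ref{T2}) corresponds to at least $10^4$ decays per day in this volume, and Eq.~(\ref{T1}) to about a thousand per second.

The conflict is far larger than the uncertainty of the calculation. We have used $SU(3)$ symmetry and the one-body optical model, with a nuclear suppression up to $300$ times stronger than for antineutrons. To reach Eq.~(\ref{exp}), the amplitudes would have to be smaller by a further factor of about $25$ for the most favorable texture, and about $2000$ for the texture~(\ref{tex}).

An exclusive channel points the same way. For the texture~(\ref{tex}), the term proportional to $\beta$ gives a $\Lambda-\bar\Lambda$ mixing $\delta_0|\hat f_{12}\hat g_{11}\hat g_{12}|\gtrsim2\times10^{-27}$~GeV. The search for $pp\to K^+K^+$~\cite{skkk} has been translated into upper limits between $10^{-32}$ and $10^{-30}$~GeV on this quantity~\cite{aitken,bfp}. We do not rely on this comparison, because $\Lambda-\bar\Lambda$ mixing also involves a second hadronic constant that has not been calculated.

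For the texture~(\ref{tex}) one can also dispense with Conditions III and IV and use Eq.~(\ref{Ggen}) directly. Whatever the $C\!P$ asymmetry, Eq.~(\ref{exp}) is then violated for $M_S\lesssim40$~TeV if $T_d=100$~GeV, and for $M_S\lesssim18$~TeV at any $T_d$ allowed by Condition I.

\section{Conclusion}\label{con}

Six-quark operators with strange quarks dominate baryon number violation in the quark--lepton unified model of PSB. Under the cosmological conditions of Ref.~\cite{bdfm}, and for the texture used there, they lower the upper limit on $\tau_{n-\bar n}$ from $5\times10^{10}$~s to about $3\times10^9$~s. They also make $^{16}$O decay with a lifetime of at most $3\times10^{22}$~yr. Changing the texture, the phases or the neutrino mass ordering can raise this lifetime only to $2\times10^{26}$~yr. Existing data therefore exclude the model.

This conclusion concerns the model defined in Section~\ref{model}, and not PSB in general. Our argument leaves open a version with a larger $C\!P$ asymmetry and a heavier $S$. It also leaves open one in which assumption (b) or (c) is given up, so that the sextet couplings to light quarks can be suppressed. Any such version must be tested against nucleon--antihyperon mixing as well as $n-\bar n$ oscillation.

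\appendix

\section{Decay widths of $S$}\label{appA}

We neglect the final-state masses. The $n$-body phase space is
\begin{equation}
\Phi_n=\frac{M_S^{2n-4}}{2^{4n-5}\pi^{2n-3}(n-1)!\,(n-2)!}.
\end{equation}
Group the particles into $n/2$ pairs with squared invariant masses $s_j=x_jM_S^2$. The phase space averages are
\begin{equation}
\Big\langle\prod_jx_j^{k_j}\Big\rangle=\frac{(n-1)!\,(n-2)!}{(n+K-1)!\,(n+K-2)!}\prod_jk_j!\,(k_j+1)!,\qquad K=\sum_jk_j .
\label{mom}
\end{equation}
To see this, multiply the phase space integral by $e^{-\xi\cdot P}$ and integrate over the total momentum $P$. The result factorizes over the pairs, and the forward-cone integral
$\int d^4P\,e^{-\xi\cdot P}(P^2)^k=8\pi\,4^kk!\,(k+1)!/(\xi^2)^{k+2}$ applies both to each pair and to the total. In particular, $\langle x_1x_2\rangle=1/60$ for $n=4$ and $\langle x_1x_2x_3\rangle=1/8820$ for $n=6$. The latter agrees with the numerical value $1.13\times10^{-4}$ in Ref.~\cite{bdfm}.

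\medskip\noindent{\bf Six quarks.} Two up-type and four down-type quarks can be paired as $(ud)(ud)(dd)$ in $12$ ways. The amplitude is $\sum_\pi T_\pi{\cal M}_\pi$, where $\pi$ labels the pairing and $T_\pi$ is $\epsilon_{ikm}\epsilon_{jln}$ symmetrized within each pair. Equation~(\ref{six}), with the propagators restored, gives
\begin{equation}
\sum_{\rm flavor,\,spin}|{\cal M}_\pi|^2=\frac{G^2}{8v^2}\prod_{j=1}^3\frac{s_j}{(1-s_j/M_j^2)^2},
\end{equation}
where $M_j$ is the mass of the sextet attached to pair $j$. The amplitude includes a factor $2$ from the symmetry of $f$ and a factor $2$ from the two $D_g$.

The color norm is $T_\pi\cdot T_\pi=(36+3\cdot12)/4=18$. Symmetrizing $T_\pi$ in any three indices gives zero, so
\begin{equation}
T_{(12)(34)(56)}+T_{(13)(24)(56)}+T_{(23)(14)(56)}=0 .
\end{equation}
Hence two pairings with one pair in common have normalized overlap $-1/2$. Contracting the same identity with $T_{(15)(26)(34)}$ shows that two pairings with no common pair have overlap $1/4$. Each allowed pairing has five allowed partners of the first kind and six of the second. The largest eigenvalue of the color matrix is at most its absolute row sum, $18(1+5/2+6/4)=90$. Thus
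\begin{equation}
\sum_{\rm color}\Big|\sum_\pi T_\pi{\cal M}_\pi\Big|^2\le90\sum_\pi|{\cal M}_\pi|^2 .
\end{equation}

Since $M_j\ge M_S$, the propagator factor is at most $\prod_j(1-x_j)^{-2}\le\frac13\sum_j(1-x_j)^{-6}$. By Eq.~(\ref{mom}) and Gauss's summation formula,
\begin{equation}
\frac{\langle x_1x_2x_3(1-x_1)^{-6}\rangle}{\langle x_1x_2x_3\rangle}
=\sum_{k\ge0}\frac{(6)_k(2)_k(3)_k}{k!\,(8)_k(9)_k}\le{}_2F_1(2,3;9;1)=\frac{14}{5},
\end{equation}
where $(a)_k$ is the rising factorial. Including the conjugate mode and the symmetry factor $1/(2!\,4!)$,
\begin{equation}
\Gamma_6\le2\cdot\frac1{2M_S}\cdot\frac{12\cdot90}{48}\cdot\frac{G^2}{8v^2}\cdot\frac{M_S^6}{8820}\cdot\frac{14}5\,\Phi_6 ,
\end{equation}
which is Eq.~(\ref{G6}).

\medskip\noindent{\bf Four fermions.} The $Z'$ couples with some strength $\tilde g$ to the charge $q=I_{3R}-zY$, where $Y=I_{3R}+(B-L)/2$ and $z=g_Y^2/g_R^2$. The field $\Delta_{\nu\nu}$ has $|q|=1$, so $M_{Z'}^2=2\tilde g^2|\Delta_{\nu\nu}|^2$. The other large vacuum expectation values of the model have $q=0$. Integrating out the $Z'$ gives
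\begin{equation}
-\frac{J_\mu J^\mu}{4|\Delta_{\nu\nu}|^2}\supset\frac{S\,J_\mu J^\mu}{2\sqrt2\,v^3},
\end{equation}
where $J_\mu$ is the current of $q$. This contact form is accurate for $M_{Z'}\gg M_S$, and a lighter $Z'$ only increases the width.

For two distinct Weyl species $a$ and $b$, $|{\cal M}|^2=2q_a^2q_b^2\,s_1s_2/v^6$ for a suitable pairing of the four momenta. The partial width is therefore $q_a^2q_b^2M_S^7/(1474560\,\pi^5v^6)$. For $a=b$ the amplitude doubles and the symmetry factor is $1/4$, so the same formula holds. The sum over $a\le b$ is at least $\frac12(\sum_aq_a^2)^2$. For three Standard Model generations,
\begin{equation}
\sum_aq_a^2=3\Big(\frac74-4z+\frac{10}3z^2\Big)\ge\frac{33}{20},
\end{equation}
which gives Eq.~(\ref{G4}).

\section{Flavor $SU(3)$ matrix elements}\label{appB}

Each sextet bilinear is symmetric in flavor, so it is specified by a symmetric tensor $X^{ab}$ with $a,b=u,d,s$. The operator $\{X,Y,Z\}$ is symmetric in its three arguments and belongs to ${\rm Sym}^3{\bf 6}={\bf 28}\oplus{\bf 27}\oplus{\bf 1}$. Each representation occurs once and is renormalized multiplicatively by QCD, the ${\bf 27}$ in the same way as $Q_1$. The scalar bilinear of two octet baryons belongs to ${\rm Sym}^2{\bf 8}={\bf 27}\oplus{\bf 8}\oplus{\bf 1}$. In the $SU(3)$ limit there are therefore two independent constants:
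\begin{align}
\{X,Y,Z\}&\to\beta\,{\cal K}(X,Y,Z)+\beta'X^{ab}(Y\times Z)_{ab}\,{\rm Tr}\,B^2,\nonumber\\
{\cal K}(X,Y,Z)&=X^{ab}(Y\times Z)_{cd}\,B_a^{\,c}B_b^{\,d}+{\rm cyclic}.
\end{align}
Here $(Y\times Z)_{cd}=\epsilon_{cef}\epsilon_{dgh}Y^{eg}Z^{fh}$, products of baryon fields stand for $B^{\sf T}CB'$, and
\begin{equation}
B=\begin{pmatrix}\frac{\Sigma^0}{\sqrt2}+\frac\Lambda{\sqrt6}&\Sigma^+&p\\ \Sigma^-&-\frac{\Sigma^0}{\sqrt2}+\frac\Lambda{\sqrt6}&n\\ \Xi^-&\Xi^0&-\frac{2\Lambda}{\sqrt6}\end{pmatrix}.
\end{equation}
The $\beta'$ term has flavor content $uuddss$, and it contributes equally to $p\Xi^-$ and $n\Xi^0$. It is therefore absent from all of the combinations in Eq.~(\ref{amps}).

Let $xy$ denote $(x\otimes y+y\otimes x)/2$, and let $\bar u,\bar d,\bar s$ be the dual basis. Then
\begin{align}
ud\times ud&=-\tfrac12\bar s\bar s, & ds\times ud&=\tfrac12\bar u\bar s, & dd\times ud&=0, & dd\times us&=-\bar u\bar s,\nonumber\\
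us\times us&=-\tfrac12\bar d\bar d, & ud\times us&=\tfrac12\bar d\bar s, & ds\times us&=\tfrac12\bar u\bar d, & ss\times ud&=-\bar u\bar d .
\end{align}
The resulting terms with at most two strange quarks are listed in Table~\ref{tab}. The first row shows that $\beta$ is the $n-\bar n$ matrix element defined in Section~\ref{nn}. Multiplying the last two columns and summing over rows gives Eq.~(\ref{amps}).

\begin{table}[h]
\begin{tabular}{c|c|c}\hline\hline
Operator & Coefficient in $\{D_f,D_g,D_g\}$ & ${\cal K}$\\ \hline
$\{dd,ud,ud\}$ & $f_{11}g_{11}^2$ & $-\frac12nn$\\
$\{ds,ud,ud\}$ & $2f_{12}g_{11}^2$ & $\frac12\big(p\Sigma^-+n\Sigma^0/\sqrt2+\sqrt{3/2}\,n\Lambda\big)$\\
$\{dd,ud,us\}$ & $2f_{11}g_{11}g_{12}$ & $-\frac12\big(p\Sigma^-+\sqrt2\,n\Sigma^0\big)$\\
$\{dd,us,us\}$ & $f_{11}g_{12}^2$ & $-p\Xi^-+\dots$\\
$\{ds,ud,us\}$ & $4f_{12}g_{11}g_{12}$ & $\frac14(p\Xi^-+n\Xi^0)-\frac18\Lambda\Lambda+\dots$\\
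$\{ss,ud,ud\}$ & $f_{22}g_{11}^2$ & $\dots$\\ \hline\hline
\end{tabular}
\caption{Baryon bilinears generated by the light-quark operators. Dots denote terms that contain no nucleon.}
\label{tab}
\end{table}

\end{document}
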